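\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed,xspace,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{q}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\FER}{\ensuremath{\forall\exists\mathbb{R}}\xspace}
\newcommand{\UETR}{\textsc{UETR}\xspace}
\newcommand{\PA}{\textsc{Area Universality for Triples wPFA}\xspace}

\title{A Short Proof of $\forall\exists\mathbb{R}$-Completeness for
Area-Universality of Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a family of vertex triples, some of which have a fixed area. Is every
choice of positive areas for the other triples realized by some placement of
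the vertices in the plane? Dobbins, Kleist, Miltzow, and Rz\k{a}\.zewski proved
that this question is complete for \FER, a real counterpart of $\Pi_2^p$.

We give a short, self-contained proof of their theorem. It uses one gadget,
which adds two vectors by means of four centroids and has no exceptional
positions. Once vectors can be added, an arithmetic equation is expressed by two
triangles of area~$1$. As a by-product, the problem stays \FER-complete when all
fixed areas equal~$1$.
\end{abstract}

\noindent\textbf{Keywords:} universal existential theory of the reals,
area-universality, triangle area, centroid

\section{Introduction}

A cartogram displays data through the areas of the regions of a map. This leads
to the question of which maps can display any data whatsoever. A plane graph is
called \emph{area-universal} if its inner faces can be given arbitrary positive
areas in a straight-line drawing. Dobbins, Kleist, Miltzow, and
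Rz\k{a}\.zewski~\cite{DKMR} conjectured that recognizing these graphs is
\FER-complete. They proved completeness for the following variant, in which
arbitrary triples take the place of faces, and which comes \emph{with a partial
fixed assignment} (wPFA).

\begin{framed}
\noindent\textbf{\PA}\\
\textbf{Input:} A finite set $V$, families $F'\subseteq F\subseteq\binom V3$,
and a map $\A'\colon F'\to\mathbb{Q}^+$.\\
\textbf{Question:} Is every extension $\A\colon F\to\R^+$ of $\A'$ realizable?
\end{framed}

Here $\A$ is \emph{realizable} if there is a placement $V\to\R^2$ in which each
$t\in F$ spans a triangle of area $\A(t)$. As in~\cite{DKMR}, areas are
unsigned, area $0$ cannot be prescribed, and different vertices may be placed at
the same point. We call the triples in $F'$ \emph{fixed} and the others
\emph{free}.

\subsection{The Complexity Class \FER}

The \textsc{Universal Existential Theory of the Reals} is the following problem.

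\begin{framed}
\noindent\textbf{\UETR}\\
\textbf{Input:} A sentence
$(\forall Y_1,\dots,Y_m)(\exists X_1,\dots,X_n)\colon\Phi$, where $\Phi$ is
built from the variables and the symbols $0,1,+,\cdot,=,<,\land,\lor,\neg$.\\
\textbf{Question:} Does the sentence hold over $\R$?
\end{framed}

A decision problem lies in \FER if it has a polynomial-time many-one reduction
to \UETR. Sentences with $m=0$ define the class \ER in the same way. We write
variables in upper case and their values in lower case.

\subsection{Our Results}

We give a new proof of the \FER-completeness theorem of~\cite{DKMR}.

\begin{theorem}[Dobbins, Kleist, Miltzow, and Rz\k{a}\.zewski]\label{thm:main}
\PA is \FER-complete. This remains true for instances with $|F|=O(|V|)$.
\end{theorem}

The idea is that an area is a determinant, and a determinant already multiplies:
the vectors $(1,x)$ and $(y,z)$ have determinant $z-xy$. We cannot prescribe the
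value $0$ for it, but
\begin{equation}\label{eq:pm}
 d=0 \quad\Longleftrightarrow\quad |d+1|=|d-1|=1 .
\end{equation}
Hence two triangles of the same area express $xy=z$, provided that we can
assemble the vectors $(1,x)$ and $(y,z\pm1)$. For this it suffices to add and
subtract vectors, which is the job of our only gadget.

The proof, given in Sections~\ref{sec:prelim} and~\ref{sec:hard}, starts from
the definition of \FER and relies on no cited result. It uses only the fixed
areas $1$ and $3$. A small modification removes the second value.

\begin{corollary}\label{cor:unit}
\PA is \FER-complete even if $|F|\le 3|V|$ and all fixed areas are $1$.
Moreover, it is \ER-complete to decide whether a given family of triples has a
placement in which every triple has area~$1$.
\end{corollary}

\subsection{State of the Art \& Related Work}

\paragraph{Area-Universality and \FER.}
Plane cubic graphs~\cite{Thomassen} and stacked triangulations~\cite{BR} are
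area-universal, while Eulerian triangulations other than the triangle are
not~\cite{KleistJ}. The complexity of recognition is still open~\cite{LTK}.
Further \FER-complete problems, among them the Hausdorff distance of
semi-algebraic sets, are treated in~\cite{JKM,SS}. The paper~\cite{DKMR} also
proves \ER-completeness of an extension problem for plane graphs, which we do
not revisit.

\paragraph{The Earlier Proof.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one; see also~\cite[CG75]{Compendium}. Its algebraic part imports reductions
from~\cite{AM}, carries them over to two quantifier blocks by a lemma on linear
extensions, and rewrites the constraints so that all variables are positive. Its
geometric part analyzes a trapezoid gadget by cases and derives from it
constructions for collinear points and for parallel lines. These support
separate gadgets for addition and multiplication in the style of von Staudt.
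Further constraints keep points distinct and values positive.

Our gadget works for all positions of its terminals, including coinciding ones.
Therefore no value has to be kept positive or nonzero, a folklore normal form is
enough, and the remaining geometry is a table of four $2\times2$ determinants.

\paragraph{Borrowed Ideas.}
As in~\cite{DKMR}, we write a universal variable as a difference of two positive
quantities, and we read universal values from free triangles over a common base.
The line construction of~\cite{DKMR} confines a point to a line by two
prescribed areas, which is the principle behind~\eqref{eq:pm}. The unit triangle
that separates two points in Corollary~\ref{cor:unit} is also taken from there.
Lemma~\ref{lem:normal} is a standard Tseitin-type reduction; compare~\cite{SS}.
Lemma~\ref{lem:centroid} is the stacking step of~\cite{BR} with equal areas.
Copying a vector through an auxiliary segment recalls the translator in Kempe's
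linkages~\cite{Kempe}. Finally, the vanishing of $z-xy$ is the intercept theorem
written in coordinates.

\section{Preliminaries}\label{sec:prelim}

In this section, we bring \UETR into a convenient form and present the gadget.
We write $|pqr|$ for the area of the triangle $pqr$, and we use the same name
for a vertex and its position.

\subsection{A Hard Variant of \UETR}

A \emph{system} is a finite set of equations $X\cdot Y+W=Z$, where each of
$X,Y,W,Z$ is a real variable or one of the constants $0$ and $1$.

\begin{lemma}\label{lem:normal}
From an instance of \UETR one can compute in polynomial time a system $S$ with
distinguished variables $U_1,\dots,U_k$ such that the instance is true if and
only if, for all $\alpha_1,\dots,\alpha_k>0$, the system has a solution with
$|u_i|=\alpha_i$ for every $i$.
\end{lemma}

\begin{proof}
Let the instance be $(\forall Y_1,\dots,Y_m)(\exists X_1,\dots,X_n)\colon\Phi$.
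Push the negations down to the atoms. Then replace $\neg(s=t)$ by
$s<t\lor t<s$, and $\neg(s<t)$ by $t<s\lor s=t$. For each occurrence of a
subformula $\varphi$, take a new variable $T_\varphi$ and the equation
\[
 T_{s=t}=s-t,\qquad T_{s<t}=(t-s)R^2-1,\qquad
 T_{\varphi\land\psi}=T_\varphi^2+T_\psi^2,\qquad
 T_{\varphi\lor\psi}=T_\varphi T_\psi
\]
that fits its type, where each atom $s<t$ has its own new variable $R$. Fix
values for the original variables. By induction, $\varphi$ holds if and only if
the variables $R$ of its atoms can be chosen so that $T_\varphi=0$.

Now let $k=2m$, and add the equations $T_\Phi=0$ and
$Y_i=U_{2i-1}^2-U_{2i}^2$ for $i\le m$. The last expression depends only on
$|U_{2i-1}|$ and $|U_{2i}|$, and it takes every real value as these range over
$\R^+$. This gives the claimed equivalence.

Finally, name the result of each arithmetic operation by a new variable. Only
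equations $Z=XY$, $Z=X+Y$, $Z=X-Y$, and $Z=X$ remain. We write them as
$X\cdot Y+0=Z$, $X\cdot1+Y=Z$, $Z\cdot1+Y=X$, and $X\cdot1+0=Z$.
\end{proof}

\subsection{The Parallelogram Gadget}

\begin{lemma}\label{lem:centroid}
Let $|abc|=3$. Then $p=(a+b+c)/3$ if and only if $|pbc|=|apc|=|abp|=1$.
\end{lemma}

\begin{proof}
The three equations say that each barycentric coordinate of $p$ with respect to
$abc$ is $\pm1/3$. These coordinates sum to $1$, so this happens exactly when
all of them are $1/3$.
\end{proof}

The \emph{parallelogram gadget} is attached to four vertices
$(p_{11},p_{12},p_{21},p_{22})$, its \emph{terminals}, which need not be
distinct. It has six new \emph{inner} vertices $a_1,b_1,a_2,b_2,c_1,c_2$. For all
$i,j\in\{1,2\}$, it fixes the areas
\[
 |a_ib_ic_j|=3,\qquad |p_{ij}b_ic_j|=|a_ip_{ij}c_j|=|a_ib_ip_{ij}|=1 .
\]
By Lemma~\ref{lem:centroid}, this says precisely that $a_ib_ic_j$ is a triangle
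of area $3$ with centroid $p_{ij}$; see Figure~\ref{fig:gadget}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.25,>=stealth]
 \coordinate (c1) at (0,0);      \coordinate (c2) at (3,0);
 \coordinate (a1) at (-0.5,1.5); \coordinate (b1) at (3.5,1.5);
 \coordinate (a2) at (0.75,-2);  \coordinate (b2) at (3.75,-2);
 \coordinate (p11) at (1,1);     \coordinate (p12) at (2,1);
 \coordinate (p21) at (1.5,-1.333); \coordinate (p22) at (2.5,-1.333);
 \draw[dotted] (-1,0)--(4.3,0) node[right]{$\ell$};
 \draw (a1)--(b1) (a2)--(b2);
 \draw[gray] (a1)--(c1)--(b1) (a2)--(c1)--(b2);
 \draw[gray,dashed] (a1)--(c2)--(b1) (a2)--(c2)--(b2);
 \draw[->,thick,blue,shorten >=2pt] (p11)--(p12);
 \draw[->,thick,blue,shorten >=2pt] (p21)--(p22);
 \draw[->,thick,blue,shorten >=2pt] (c1)--(c2);
 \foreach \n in {a1,b1,a2,b2,c1,c2} \fill (\n) circle (1.4pt);
 \foreach \n in {p11,p12,p21,p22} \fill[blue] (\n) circle (1.6pt);
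 \node[left] at (a1) {$a_1$};  \node[right] at (b1) {$b_1$};
 \node[left] at (a2) {$a_2$};  \node[right] at (b2) {$b_2$};
 \node[below left] at (c1) {$c_1$}; \node[below right] at (c2) {$c_2$};
 \node[above] at (p11) {$p_{11}$};  \node[above] at (p12) {$p_{12}$};
 \node[below] at (p21) {$p_{21}$};  \node[below] at (p22) {$p_{22}$};
\end{tikzpicture}
\caption{Moving the apex from $c_1$ to $c_2$ moves both centroids by
$(c_2-c_1)/3$.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:gadget}
A placement of the terminals extends to a realization of the gadget if and only
if $p_{12}-p_{11}=p_{22}-p_{21}$.
\end{lemma}

\begin{proof}
In a realization, we have $3p_{ij}=a_i+b_i+c_j$. Hence
$p_{i2}-p_{i1}=(c_2-c_1)/3$ for both~$i$.

Conversely, let both differences equal $\delta$. Choose a line $\ell$ that
misses the terminals and is parallel to $\delta$; if $\delta=0$, any direction
will do. Place $c_1$ and $c_2=c_1+3\delta$ on $\ell$. The point
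$m_i=(3p_{ij}-c_j)/2$ does not depend on $j$. It does not lie on $\ell$, since
$p_{ij}$ does not. Let $a_ib_i$ be the segment parallel to $\ell$ with midpoint
$m_i$ and length $6/\operatorname{dist}(m_i,\ell)$. Then $a_ib_ic_j$ has area
$3$ and centroid $(2m_i+c_j)/3=p_{ij}$.
\end{proof}

\section{Hardness of \PA}\label{sec:hard}

We are ready to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For membership, quantify universally over the free areas and existentially over
the coordinates. Then state that, if all free areas are positive, every
$t=\{p,q,r\}\in F$ satisfies $\det(q-p,r-p)^2=4\A(t)^2$. Clearing denominators
and writing integers by Horner's rule gives a \UETR instance of polynomial size.

For hardness, let $S$ and $U_1,\dots,U_k$ be as in Lemma~\ref{lem:normal}.

\paragraph{Coordinates and sums.}
We start with three vertices $o,e_1,e_2$ and fix $|oe_1e_2|=1$. We describe
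placements in the affine coordinates with $o=(0,0)$, $e_1=(1,0)$, and
$e_2=(0,1)$. In these coordinates, $|opq|=|\det(p,q)|$.

Given vertices $p$ and $q$, we can create a new \emph{sum vertex} named $p+q$ by
attaching a gadget to $(o,p,q,p+q)$, or one named $p-q$ by attaching a gadget to
$(o,p-q,q,p)$. By Lemma~\ref{lem:gadget}, the gadget can be realized exactly
when the new vertex lies where its name says. Below, each occurrence of $+$ or
$-$ between vertices creates a new sum vertex, working from left to right.

\paragraph{The instance.}
For each variable $X$, we add two vertices $h_X$ and $v_X$. For the constants,
we set $h_0=v_0=o$, $h_1=e_1$, and $v_1=e_2$. For each row of the following
table, we add the two triples $\{o,p,q+r\}$ and $\{o,p,q-r\}$ and fix their
areas to be $1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cl|ccc}
 & \text{for each} & p & q & r\\ \hline
 \text{(a)} & \text{variable } X & e_1 & h_X & e_2\\
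 \text{(b)} & \text{variable } X & e_2 & v_X & e_1\\
 \text{(c)} & \text{variable } X & e_1+e_2 & h_X+v_X & e_2\\
 \text{(d)} & \text{equation } X\cdot Y+W=Z & e_1+v_X & h_Y+v_Z-v_W & e_2
\end{array}
\]
The only free triples are $t_i=\{o,e_2,h_{U_i}\}$ for $i\le k$.

Each gadget triple contains at least two inner vertices of its gadget, and each
table triple has its own sum vertex $q\pm r$. So all triples have three distinct
vertices, none receives two different areas, and no $t_i$ is fixed. The
construction takes polynomial time. A gadget has at most $16$ triples and $6$
inner vertices. Every other triple can be charged to a non-inner vertex of its
own, namely $q\pm r$, $h_{U_i}$, or $o$. Thus $|F|\le3|V|$.

\paragraph{Correctness.}
Consider a placement with $|oe_1e_2|=1$ in which every sum vertex lies where its
name says. The two triples of a row have the areas $|\det(p,q)\pm\det(p,r)|$. If
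$|\det(p,r)|=1$, then by~\eqref{eq:pm} both areas are $1$ if and only if
$\det(p,q)=0$.

This applies to rows (a)--(c). Row (a) says that $h_X$ lies on the first axis,
and row (b) says that $v_X$ lies on the second. Given this, row (c) says that
$h_X+v_X$ has two equal coordinates. Together, these rows hold if and only if
\begin{equation}\label{eq:var}
 h_X=(x,0)\quad\text{and}\quad v_X=(0,x)\qquad\text{for some }x\in\R .
\end{equation}
The constants $0$ and $1$ satisfy~\eqref{eq:var} with their own values.
Given~\eqref{eq:var}, row (d) has $p=(1,x)$, $q=(y,z-w)$, and $\det(p,r)=1$. So
it holds if and only if
\[
 0=\det(p,q)=z-w-xy .
\]
Moreover, $t_i$ has area $|\det(e_2,h_{U_i})|=|u_i|$.

Let $\A$ extend the fixed areas by $\A(t_i)=\alpha_i>0$. By the above, a
realization of $\A$ yields a solution of $S$ with $|u_i|=\alpha_i$ for all $i$.
Conversely, take such a solution. Place $o,e_1,e_2$ at any triangle of area $1$,
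the vertices $h_X,v_X$ by~\eqref{eq:var}, and the sum vertices by their names.
Since no two gadgets share an inner vertex, Lemma~\ref{lem:gadget} completes
this to a realization of $\A$. By Lemma~\ref{lem:normal}, all extensions are
therefore realizable if and only if the \UETR instance is true.
\end{proof}

\section{Discussion and Open Problems}

\subsection{Unit Areas}

The area $3$ serves only to single out one of four candidate points. The same
effect is achieved by occupying the other three.

\begin{proof}[Proof of Corollary~\ref{cor:unit}]
Each triple $\{a,b,c\}$ of fixed area $3$ comes with a terminal $p$ such that
$|pab|=|pac|=|pbc|=1$ are fixed. Delete $\{a,b,c\}$, add three vertices
$g_1,g_2,g_3$, and fix $|pag_i|=|pbg_i|=|abg_i|=1$. For each of the six pairs in
$\{c,g_1,g_2,g_3\}$, add a triple of area $1$ consisting of the pair and a new
vertex. Such a triple can be realized exactly when the two points of the pair
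differ.

In the affine coordinates with $p=(0,0)$, $a=(1,0)$, and $b=(0,1)$, each of
$c,g_1,g_2,g_3$ must be one of the four points $(\pm1,\pm1)$. Together with $a$
and $b$, the point $(-1,-1)$ spans area $3$, and the other three points span
area $1$. So the new triples can be realized if and only if $c=(-1,-1)$, that
is, $|abc|=3$. Each replacement adds $9$ vertices and $15$ triples, which
preserves $|F|\le3|V|$.

For the second claim, apply the whole reduction to a sentence with $m=0$. Then
$k=0$ and no triple is free. Membership in \ER follows from the formula in
Section~\ref{sec:hard}, which now has no universal quantifiers.
\end{proof}

\subsection{Open Problems Related to Area-Universality}

Two features separate Theorem~\ref{thm:main} from the conjecture on plane
graphs: triangles may overlap, and some areas are fixed. Our gadget depends on
both. It is natural to try to remove one feature at a time. The first question
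below was posed in~\cite{DKMR}.

\begin{q}
Does \FER-hardness persist if the triples are the inner faces of a plane inner
triangulation and the placement must be a planar drawing of it?
\end{q}

\begin{q}
Is \PA still \FER-hard when $F'=\emptyset$?
\end{q}

\end{document}
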